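\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tp}{\mathcal{T}}

\begin{document}

\title[A short proof of well-posedness for Benjamin--Ono]
{A short proof of low-regularity global well-posedness for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Kenig that the Benjamin--Ono flow extends continuously to real-valued data in $H^\sigma(\R)$, for every $\sigma\geq 0$. The main step is an elementary Lipschitz bound for the flow on bounded sets of frequencies.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The subject of this note is the Cauchy problem for the Benjamin--Ono equation on the line,
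\begin{equation}\label{BO}
\begin{cases}
\partial_tu+\mathcal{H}\partial_x^2u+\partial_x(u^2/2)=0;\\
u(0)=\phi,
\end{cases}
\end{equation}
in which the Hilbert transform $\mathcal{H}$ has symbol $-i\,\mathrm{sgn}(\xi)$. The equation describes internal waves in deep water (\cite{Be} and \cite{On}). We take data in $H^\sigma_r$, the space of real-valued functions in $H^\sigma=H^\sigma(\R)$. Global well-posedness was obtained by energy methods for large $\sigma$ (see \cite{Io} and \cite{ABFS}), by Tao \cite{Tao} for $\sigma\geq 1$, and by Ionescu and Kenig \cite{IK} for $\sigma\geq 0$. The last result has since been reproved in \cite{MP}, \cite{IT}, and \cite{Tal}, and extended to $\sigma>-1/2$ in \cite{KLV}. Our aim is to give a simpler proof of it.

Set $H^\infty=\bigcap_{\sigma\geq 0}H^\sigma$, and define $H^\infty_r$ likewise. By the classical theory (\cite{Io}, \cite{ABFS}), each $\phi\in H^\infty_r$ gives rise to a unique solution $u=S^\infty(\phi)\in C(\R:H^\infty_r)$ of \eqref{BO}, and
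\begin{equation}\label{mass}
\|u(t)\|_{L^2}=\|\phi\|_{L^2},\qquad t\in\R.
\end{equation}
We write $S^\infty_T(\phi)$ for this solution restricted to $|t|\leq T$.

\begin{theorem}[Ionescu--Kenig]\label{main}
Let $T>0$.

(a) There is exactly one continuous map $S^0_T:H^0_r\to C([-T,T]:H^0_r)$ that agrees with $S^\infty_T$ on $H^\infty_r$. For every $\phi\in H^0_r$, the function $u=S^0_T(\phi)$ is a solution of \eqref{BO} in $\mathcal{S}'(\R\times(-T,T))$, and $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$ for $|t|\leq T$.

(b) For every $\sigma\geq 0$, the restriction of $S^0_T$ to $H^\sigma_r$ is a continuous map from $H^\sigma_r$ into $C([-T,T]:H^\sigma_r)$, and
\begin{equation*}
\sup_{|t|\leq T}\|S^0_T(\phi)(t)\|_{H^\sigma}\leq C(\sigma,\|\phi\|_{H^\sigma}).
\end{equation*}
\end{theorem}

The theorem cannot be proved by a Lipschitz estimate in $H^\sigma$, since for $\sigma>0$ the flow is not even uniformly continuous on bounded sets, see \cite{KT}. Our main observation is that such an estimate does hold once the solution is cut off in frequency. Let $P_{\leq R}$ be the projection onto frequencies $|\xi|\leq R$, and let $P_{>R}=I-P_{\leq R}$. We show that
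\begin{equation}\label{lip}
\sup_{|t|\leq T}\big\|P_{\leq R}[S^\infty(\phi)(t)-S^\infty(\widetilde\phi)(t)]\big\|_{L^2}
\leq Ce^{CR}\|\phi-\widetilde\phi\|_{L^2},
\end{equation}
where $C$ depends only on $T$ and on a bound for the $L^2$ norms of the data. To prove \eqref{lip} we express $\widehat u(t,\xi)$ through the solution of a \emph{linear} transport equation, in which the frequency $\xi$ is the evolution variable, the time $t$ fixes the speed, and the datum acts as a potential. One application of the Cauchy--Schwarz inequality shows that this equation is stable under $L^2$ perturbations of the potential. The frequencies $|\xi|>R$ are controlled by conservation laws, and the theorem follows.

Much of the structure we use is due to others. The Lax pair goes back to \cite{Na} and \cite{BK}, and we take it in the form used in \cite{Wu} and \cite{KLV}. Our expression for $\widehat u(t,\xi)$ is a Fourier-side version of G\'erard's explicit formula \cite{Ge}, which on the line is stated in terms of a resolvent. We give it a direct proof. Chen \cite{Ch} showed that the resolvent formula is stable under $L^2$ limits and, using Theorem \ref{main}, extended it to $L^2$ solutions. The control of Sobolev norms and of high frequencies through spectral data of the Lax operator follows ideas in \cite{GK}, \cite{Su}, \cite{Tal}, and \cite{KLV}. The plan of deducing well-posedness from an explicit formula has been carried out for the cubic Szeg\H{o} equation \cite{GP}, for Calogero--Moser models (\cite{Ba}, \cite{KLV2}), and for half-wave maps (\cite{GL}, \cite{TT}). There the formula identifies a weak limit, and a further compactness or isometry argument makes the convergence strong. The norm estimate \eqref{lip}, which we have not seen before, removes the need to exclude a loss of mass at spatial infinity.

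The earlier proofs of Theorem \ref{main} are of two kinds. Those in \cite{IK}, \cite{MP}, and \cite{IT} combine Tao's gauge transformation with multilinear dispersive estimates, either in Bourgain-type spaces or after a normal form reduction. Those in \cite{Tal} and \cite{KLV} construct a family of auxiliary nonlinear Hamiltonian flows, and show that these flows are well-posed, preserve equicontinuity, commute with \eqref{BO}, and converge to it. We need none of these steps. Apart from the existence of $S^\infty$ and \eqref{mass}, which are also the starting point of \cite{IK}, we quote only textbook facts about Sobolev spaces and self-adjoint operators.

Section \ref{lax} contains the two algebraic identities on which the proof rests. We derive the formula for $\widehat u(t,\xi)$ in section \ref{formula} and deduce \eqref{lip} from it in section \ref{low}. Section \ref{high} treats the high frequencies, and section \ref{proof} puts the two estimates together.

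\section{The Lax pair}\label{lax}

Our conventions are $D=-i\partial_x$, $\widehat f(\xi)=\int_\R e^{-ix\xi}f\,dx$, $\langle f,g\rangle=\int_\R f\overline g\,dx$, and $\|f\|_{H^\sigma}=\|(1+D^2)^{\sigma/2}f\|_{L^2}$. Since $\mathcal{H}\partial_x=|D|$, the substitution $u=2q$ turns \eqref{BO} into
\begin{equation}\label{eq}
i\partial_tq=D(|D|q+q^2).
\end{equation}
By a \emph{smooth solution} we mean a solution $q\in C(\R:H^\infty_r)$ of \eqref{eq}. The equation shows that such a solution lies in $C^\infty(\R:H^\infty_r)$.

Let $\Pi$ be the Fourier multiplier $\mathbf{1}_{[0,\infty)}(D)$ on $L^2$, and put $f_+=\Pi f$, $f_-=f-f_+$, and $H^\sigma_+=\Pi H^\sigma$. If $f$ is real-valued then $f_-=\overline{f_+}$ and $\|f\|_{H^\sigma}=\sqrt2\|f_+\|_{H^\sigma}$.

Let $\mathcal{A}$ be the linear span of $H^\infty_+$ and of the functions $e^{ix\xi}$, $\xi\geq 0$. For $g\in H^\infty$ define $\Tp_g:\mathcal{A}\to H^\infty_+$ by $\Tp_gf=\Pi(gf)$. Frequencies add under multiplication, so on $\mathcal{A}$ we have $\Tp_{g_+}f=g_+f$ and
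\begin{equation}\label{rules}
[D,\Tp_g]=\Tp_{Dg},\qquad \Tp_{g}\Tp_{h}=\Tp_{gh}\ \text{ if }g=g_-\text{ or }h=h_+.
\end{equation}
Given $q\in H^\infty_r$, let $A=\Tp_{q_+}$, $B=\Tp_{q_-}$, and
\begin{equation}\label{LQ}
L=D+A+B=D+\Tp_q,\qquad Q=D^2+2AD+2DB.
\end{equation}
The operators $A$ and $B$ are adjoint to each other on $H^\infty_+$. Hence $L$ and $Q$ are symmetric on $H^\infty_+$.

\begin{lemma}\label{laxlemma}
If $q$ is a smooth solution, then
\begin{equation}\label{laxid}
i\partial_tq_+=Qq_+\qquad\text{and}\qquad i\partial_tL=[Q,L]\ \text{ on }\mathcal{A}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{laxlemma}]
For the first identity, apply $\Pi$ to \eqref{eq} and use $\Pi(q^2)=q_+^2+2Bq_+$. For the second, write $W'=[D,W]$ for any operator $W$. Expanding the commutators and using \eqref{rules},
\begin{equation*}
\begin{split}
[D^2,A+B]+2[AD+DB,D]&=A''-B''=\Tp_{D|D|q},\\
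2[AD+DB,A+B]&=2AA'+2B'B+2(BA)'=\Tp_{D(q^2)}.
\end{split}
\end{equation*}
The left-hand sides add up to $[Q,L]$. The right-hand sides add up to $\Tp_{i\partial_tq}=i\partial_tL$.
\end{proof}

We will also use these operators with the origin of frequencies shifted. For $\xi\geq 0$ let $\Pi_\xi=\mathbf{1}_{[-\xi,\infty)}(D)=e^{-ix\xi}\Pi e^{ix\xi}$. On each $H^k$ this is a contraction which is strongly continuous in $\xi$. For $f\in\C+H^\infty$ set
\begin{equation}\label{shift}
\begin{split}
L_\xi f&=Df+q_+f+\Pi_\xi(q_-f),\\
Q_\xi f&=(D^2+2\xi D)f+2q_+(D+\xi)f+2(D+\xi)\Pi_\xi(q_-f).
\end{split}
\end{equation}
The operator $(D+\xi)\Pi_\xi$ has symbol $\zeta\mapsto\max(\zeta+\xi,0)$. By dominated convergence, its strong derivative in $\xi$ is $\Pi_\xi$. Thus, for fixed $f\in\C+H^\infty$,
\begin{equation}\label{dxi}
\partial_\xi(Q_\xi f)=2L_\xi f\quad\text{in }H^\infty.
\end{equation}
On the subspace $\C+\Pi_\xi H^\infty$ we have $L_\xi f=Df+\Pi_\xi(qf)$ and
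\begin{equation*}
L_\xi=e^{-ix\xi}Le^{ix\xi}-\xi,\qquad Q_\xi=e^{-ix\xi}Qe^{ix\xi}-\xi^2.
\end{equation*}
Both operators map this subspace into $\Pi_\xi H^\infty$, and both are symmetric on $\Pi_\xi H^\infty$. For a smooth solution $q$, and with $w=e^{it\xi^2-ix\xi}q_+\in\Pi_\xi H^\infty$, Lemma \ref{laxlemma} gives
\begin{equation}\label{laxshift}
i\partial_tw=Q_\xi w\qquad\text{and}\qquad i\partial_tL_\xi=[Q_\xi,L_\xi]\ \text{ on }\C+\Pi_\xi H^\infty.
\end{equation}

\section{The representation formula}\label{formula}

For $g\in H^\infty_r$ and $\tau\in\R$ consider the linear problem
\begin{equation}\label{transport}
\partial_\xi h=2\tau\partial_xh+2i\tau\,\Pi_\xi[g(1+h)]\ \text{ for }\xi\geq 0,\qquad h|_{\xi=0}=0.
\end{equation}
Its integral form is $h=K_\tau[g(1+h)]$, where
\begin{equation}\label{K}
K_\tau F(\xi,x)=2i\tau\int_0^\xi[\Pi_\eta F(\eta)]\big(x+2\tau(\xi-\eta)\big)\,d\eta.
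\end{equation}
On each space $C([0,R]:H^k)$, the $j$-th power of the Volterra operator $h\mapsto K_\tau(gh)$ has norm at most $C^j/j!$. So \eqref{transport} has a unique solution $h_{g,\tau}\in C^1([0,\infty):H^\infty)$. By \eqref{K}, $h_{g,\tau}(\xi)\in\Pi_\xi H^\infty$ and $h_{g,0}=0$.

\begin{proposition}\label{rep}
Let $q$ be a smooth solution, $g=q(0)$, and $t\in\R$. Then, for almost every $\xi>0$,
\begin{equation}\label{repformula}
e^{it\xi^2}\widehat q(t,\xi)=\widehat g(\xi)+\big\langle e^{-ix\xi}g_+,\,h_{g,t}(\xi)\big\rangle.
\end{equation}
\end{proposition}

{\bf Remark:} If the projection $\Pi_\xi$ were absent from \eqref{transport}, the solution would be $1+h=\exp\big(i\int_x^{x+2\tau\xi}g(y)\,dy\big)$. One may therefore think of $1+h$ as an exact, frequency-dependent form of the gauge factor in \cite{Tao}.

\begin{proof}[Proof of Proposition \ref{rep}]
We keep $t$ fixed and call the running time $s$. Thus $q$, $w$, $L_\xi$, and $Q_\xi$ are evaluated at time $s$. Let
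\begin{equation*}
\tau=t-s,\qquad h(s,\xi)=h_{q(s),\tau}(\xi),\qquad m=1+h,
\end{equation*}
so that $\partial_\xi m=2i\tau L_\xi m$.

We first check that we may differentiate in $s$. The function $v(s,\xi,x)=h(s,\xi,x-2\tau\xi)$ solves $v=V_s(1+v)$, where
\begin{equation*}
V_sf(\xi)=2i\tau\int_0^\xi\Pi_\eta\big[q(s,\cdot-2\tau\eta)f(\eta)\big]\,d\eta.
\end{equation*}
For $k\geq 1$, the function $V_s1\in C([0,R]:H^k)$ and the Volterra operator $V_s$ on this space are $C^1$ in $s$, in norm. Hence so is $v=(I-V_s)^{-1}V_s1$. Together with the equation, this shows that $h$, $\partial_sh$, $\partial_\xi h$, and $\partial_s\partial_\xi h=\partial_\xi\partial_sh$ are continuous functions of $(s,\xi)$ with values in $H^\infty$.

Next we claim that
\begin{equation}\label{meq}
i\partial_sm=Q_\xi m.
\end{equation}
The difference $r=i\partial_sm-Q_\xi m$ belongs to $\Pi_\xi H^\infty$. It vanishes at $\xi=0$, because there $m=1$ and $Q_01=2D\Pi q_-=0$. By \eqref{dxi}, \eqref{laxshift}, and $\partial_s\tau=-1$,
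\begin{equation*}
\begin{split}
\partial_\xi r&=i\partial_s(2i\tau L_\xi m)-2L_\xi m-2i\tau Q_\xi L_\xi m\\
&=2i\tau\big([Q_\xi,L_\xi]m+L_\xi(i\partial_sm)-Q_\xi L_\xi m\big)=2i\tau L_\xi r.
\end{split}
\end{equation*}
Since $L_\xi$ is symmetric on $\Pi_\xi H^\infty$, we get $\partial_\xi\|r\|_{L^2}^2=0$. This proves \eqref{meq}.

Now fix $\xi>0$. By \eqref{laxshift}, \eqref{meq}, and the symmetry of $Q_\xi$,
\begin{equation*}
i\partial_s\langle w,h\rangle=\langle Q_\xi w,h\rangle-\langle w,Q_\xi(1+h)\rangle=-\langle w,Q_\xi1\rangle.
\end{equation*}
Moreover $Q_\xi1=2\xi q_++2(D+\xi)\Pi_\xi q_-$, and the Fourier transform of $q_-^2$ vanishes at $\xi$. Therefore
\begin{equation*}
\langle w,Q_\xi1\rangle=e^{is\xi^2}\int_\R e^{-ix\xi}\big(2\xi q_+q_-+2q_+Dq_+\big)\,dx=\xi e^{is\xi^2}\widehat{q^2}(s,\xi).
\end{equation*}
We integrate from $s=0$ to $s=t$, where $h=0$, and obtain
\begin{equation*}
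\big\langle e^{-ix\xi}g_+,h_{g,t}(\xi)\big\rangle=-i\xi\int_0^te^{is\xi^2}\widehat{q^2}(s,\xi)\,ds.
\end{equation*}
By Duhamel's formula for \eqref{eq}, the right-hand side equals $e^{it\xi^2}\widehat q(t,\xi)-\widehat g(\xi)$ for almost every $\xi>0$.
\end{proof}

\section{A low-frequency estimate}\label{low}

The following proposition is a precise form of \eqref{lip}.

\begin{proposition}\label{lowprop}
Let $T,M,R>0$ and $\lambda=1+4TM^2$. If $q$ and $\widetilde q$ are smooth solutions whose data $g$ and $\widetilde g$ have $L^2$ norm at most $M$, then
\begin{equation}\label{lowest}
\sup_{|t|\leq T}\|P_{\leq R}[q(t)-\widetilde q(t)]\|_{L^2}\leq\big(1+12\,TMe^{\lambda R}\big)\|g-\widetilde g\|_{L^2}.
\end{equation}
\end{proposition}

The proof uses a local smoothing bound for the transport equation. For functions on $[0,R]\times\R$ we define
\begin{equation*}
\begin{split}
\|F\|_X^2&=\int_\R\int_0^Re^{-2\lambda\xi}|F(\xi,x)|^2\,d\xi\,dx,\\
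\|F\|_Y^2&=\sup_{x\in\R}\int_0^Re^{-2\lambda\xi}|F(\xi,x)|^2\,d\xi.
\end{split}
\end{equation*}
Both norms are finite on $C([0,R]:H^1)$. For $g=g(x)$ we clearly have
\begin{equation}\label{XY}
\|gF\|_X\leq\|g\|_{L^2}\|F\|_Y,\qquad \|1\|_Y\leq 1.
\end{equation}

\begin{lemma}\label{smoothing}
If $|t|\leq T$, $F\in C([0,R]:H^1)$, and $\xi\in[0,R]$, then
\begin{equation}\label{Kbounds}
\|K_tF\|_Y\leq\frac{1}{2M}\|F\|_X,\qquad\|K_tF(\xi)\|_{L^2}\leq 2Te^{\lambda\xi}\|F\|_X.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{smoothing}]
We may assume $t\neq 0$. The Cauchy--Schwarz inequality in \eqref{K} gives
\begin{equation*}
e^{-2\lambda\xi}|K_tF(\xi,x)|^2\leq\frac{2t^2}{\lambda}\int_0^Re^{-2\lambda\eta}\big|[\Pi_\eta F(\eta)]\big(x+2t(\xi-\eta)\big)\big|^2\,d\eta.
\end{equation*}
Recall that $\Pi_\eta$ is a contraction on $L^2$. For fixed $x$, the integral of the right-hand side in $\xi$ is therefore at most $(|t|/\lambda)\|F\|_X^2$. For fixed $\xi$, its integral in $x$ is at most $(2t^2/\lambda)\|F\|_X^2$. Both bounds now follow from the choice of $\lambda$.
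\end{proof}

\begin{proof}[Proof of Proposition \ref{lowprop}]
Fix $|t|\leq T$ and put $\delta=\|g-\widetilde g\|_{L^2}$. Let $h=h_{g,t}$ and $F=g(1+h)$, so that $h=K_tF$. Define $\widetilde h$ and $\widetilde F$ from $\widetilde g$ in the same way. By \eqref{XY} and the first bound in \eqref{Kbounds}, $\|1+h\|_Y\leq 1+\frac12\|1+h\|_Y$. Hence
\begin{equation*}
\|1+h\|_Y\leq 2,\qquad \|F\|_X\leq 2M.
\end{equation*}
The same two bounds, applied to the identity
\begin{equation*}
F-\widetilde F=(g-\widetilde g)(1+h)+\widetilde g\,K_t(F-\widetilde F),
\end{equation*}
give $\|F-\widetilde F\|_X\leq 2\delta+\frac12\|F-\widetilde F\|_X$, that is, $\|F-\widetilde F\|_X\leq 4\delta$. Now \eqref{repformula} and the second bound in \eqref{Kbounds} show that, for almost every $\xi\in[0,R]$,
\begin{equation*}
\begin{split}
|\widehat q(t,\xi)-\widehat{\widetilde q}(t,\xi)|
&\leq|\widehat g(\xi)-\widehat{\widetilde g}(\xi)|+\delta\|h(\xi)\|_{L^2}+M\|h(\xi)-\widetilde h(\xi)\|_{L^2}\\
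&\leq|\widehat g(\xi)-\widehat{\widetilde g}(\xi)|+12\,TMe^{\lambda\xi}\delta.
\end{split}
\end{equation*}
This implies \eqref{lowest}, since $\|P_{\leq R}f\|_{L^2}^2=\pi^{-1}\int_0^R|\widehat f|^2\,d\xi$ for real-valued $f$.
\end{proof}

\section{High-frequency estimates}\label{high}

Here we show that Sobolev norms stay bounded and that small high-frequency tails stay small.

\begin{proposition}\label{highprop}
Let $\sigma\geq 0$ and $M\geq 1$, and let $q$ be a smooth solution with $\|q(0)\|_{H^\sigma}\leq M$. There is $C=C(\sigma,M)$ such that, for all $t\in\R$ and $N\geq 1$,
\begin{equation}\label{bound}
\|q(t)\|_{H^\sigma}\leq C
\end{equation}
and
\begin{equation}\label{tail}
\|P_{>N^3}q(t)\|_{H^\sigma}\leq C\big(\|P_{>N}q(0)\|_{H^\sigma}+N^{-1}\big).
\end{equation}
\end{proposition}

The proof compares powers of $L$ with powers of $D$, by means of two standard facts. The first is the Heinz inequality (\cite{He}, \cite{Ka}): if $\Lambda_1$ and $\Lambda_2$ are nonnegative self-adjoint operators with $\mathrm{Dom}(\Lambda_2)\subseteq\mathrm{Dom}(\Lambda_1)$ and $\|\Lambda_1f\|\leq\|\Lambda_2f\|$ on $\mathrm{Dom}(\Lambda_2)$, then the same holds for $\Lambda_1^\rho$ and $\Lambda_2^\rho$, $0\leq\rho\leq 1$. The second is the Sobolev product estimate
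\begin{equation}\label{product}
\|gf\|_{H^a}\leq C_{a,b}\|g\|_{H^a}\|f\|_{H^b},\qquad 0\leq a\leq b,\quad b>1/2.
\end{equation}

\begin{lemma}\label{norms}
Let $M\geq 1$ and let $q\in H^\infty_r$ satisfy $\|q\|_{L^2}\leq M$. Then $\Lambda=L+M^2$, with domain $H^1_+$, is a positive self-adjoint operator on $H^0_+$. For every $\rho\geq 0$ we have $\mathrm{Dom}(\Lambda^\rho)=H^\rho_+$ and
\begin{equation}\label{equiv}
C^{-1}\|f\|_{H^\rho}\leq\|\Lambda^\rho f\|_{L^2}\leq C\|f\|_{H^\rho},\qquad f\in H^\rho_+.
\end{equation}
The constant depends only on $\rho$, on $M$, and, if $\rho>1$, on an upper bound for $\|q\|_{H^{\rho-1}}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{norms}]
The operator $\Tp_q$ is bounded and symmetric on $H^0_+$, so $L$ is self-adjoint with domain $H^1_+$. For $f\in H^1_+$ and $\kappa\geq M^2$, the Cauchy--Schwarz inequality on the Fourier side gives
\begin{equation*}
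\|\Tp_qf\|_{L^2}\leq M\|f\|_{L^\infty}\leq\frac{M}{\sqrt{2\pi\kappa}}\|(D+\kappa)f\|_{L^2}\leq\frac12\|(D+\kappa)f\|_{L^2}.
\end{equation*}
Thus $L+\kappa$ is invertible for all $\kappa\geq M^2$, so $\Lambda$ is positive. Taking $\kappa=M^2$ we obtain \eqref{equiv} for $\rho=1$. The Heinz inequality then gives the lemma for $0\leq\rho\leq 1$.

Let $\rho>1$ and assume the lemma for $\rho-1$. Then $\mathrm{Dom}(\Lambda^\rho)$ consists of the $f\in H^1_+$ with $\Lambda f\in H^{\rho-1}_+$. This set is $H^\rho_+$, because $\Tp_q$ preserves every $H^a_+$, $a\geq 0$. Also, $\|\Lambda^\rho f\|_{L^2}$ is comparable to $\|\Lambda f\|_{H^{\rho-1}}$. By \eqref{product} and interpolation,
\begin{equation*}
\|\Tp_qf\|_{H^{\rho-1}}\leq C\|q\|_{H^{\rho-1}}\|f\|_{H^{\rho-1/4}}\leq\tfrac12\|f\|_{H^\rho}+C\|f\|_{L^2}.
\end{equation*}
Since $\|f\|_{H^\rho}\leq\|(D+M^2)f\|_{H^{\rho-1}}\leq C\|f\|_{H^\rho}$ and $\|f\|_{L^2}\leq C\|\Lambda f\|_{L^2}$, it follows that $\|\Lambda f\|_{H^{\rho-1}}$ is comparable to $\|f\|_{H^\rho}$.
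\end{proof}

\begin{proof}[Proof of Proposition \ref{highprop}]
By \eqref{mass}, Lemma \ref{norms} applies to $q(t)$ for every $t$, with the same $M$. For $z\in\C\setminus\R$ let $f_z=(L-z)^{-1}q_+$, which lies in $H^\infty_+$ by that lemma. The bounded operator $\Tp_{q(t)}$ is $C^1$ in $t$, in norm, so we may differentiate the resolvent. Using Lemma \ref{laxlemma},
\begin{equation*}
i\partial_t\langle(L-z)^{-1}q_+,q_+\rangle
=\langle Qq_+,f_{\overline z}\rangle-\langle f_z,Qq_+\rangle-\langle[Q,L-z]f_z,f_{\overline z}\rangle=0,
\end{equation*}
because $L$ and $Q$ are symmetric and $(L-z)f_z=(L-\overline z)f_{\overline z}=q_+$. A finite measure is determined by its Cauchy transform, so the spectral measure of $L(t)$ associated with the vector $q_+(t)$ does not depend on $t$. Consequently, for all $\rho\geq 0$,
\begin{equation}\label{conserved}
\|\Lambda^\rho q_+\|_{L^2}\ \text{ and }\ \|\Lambda^\rho Eq_+\|_{L^2}\ \text{ are independent of }t,
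\end{equation}
where $E=E(t)$ is the spectral projection $\mathbf{1}_{(N^2,\infty)}(\Lambda(t))$.

We apply \eqref{equiv} and \eqref{conserved} successively with $\rho=\sigma-\lfloor\sigma\rfloor,\ldots,\sigma-1,\sigma$. Each step bounds $\sup_t\|q(t)\|_{H^\rho}$, and this bound controls the constant in \eqref{equiv} at the next step. We obtain \eqref{bound}. It follows that \eqref{equiv} holds for $\rho=\sigma$ and for $\rho=\sigma+1$, at all times, with a constant $C(\sigma,M)$.

Let $\varepsilon=\|\Lambda^\sigma Eq_+\|_{L^2}$. At time $0$ we split $q_+=P_{>N}q_++P_{\leq N}q_+$ and find
\begin{equation*}
\begin{split}
\varepsilon&\leq\|\Lambda^\sigma P_{>N}q_+\|_{L^2}+N^{-2}\|\Lambda^{\sigma+1}P_{\leq N}q_+\|_{L^2}\\
&\leq C\|P_{>N}q(0)\|_{H^\sigma}+CN^{-1}.
\end{split}
\end{equation*}
At time $t$ we split $q_+=Eq_++(I-E)q_+$ and find
\begin{equation*}
\begin{split}
\|P_{>N^3}q_+\|_{H^\sigma}&\leq\|Eq_+\|_{H^\sigma}+N^{-3}\|(I-E)q_+\|_{H^{\sigma+1}}\\
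&\leq C\varepsilon+CN^{-1}\|\Lambda^\sigma q_+\|_{L^2}\leq C\varepsilon+CN^{-1}.
\end{split}
\end{equation*}
These two inequalities give \eqref{tail}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $\sigma\geq 0$ and $\phi\in H^\sigma_r$. Take any sequence $\phi_n\in H^\infty_r$ converging to $\phi$ in $H^\sigma$, and let $u_n=S^\infty_T(\phi_n)$. For large $n$, Propositions \ref{lowprop} and \ref{highprop} apply to the smooth solutions $S^\infty(\phi_n)/2$, with $M=1+\|\phi\|_{H^\sigma}$. We split the frequencies at $R=N^3$, $N\geq 1$, and obtain
\begin{equation*}
\begin{split}
\sup_{|t|\leq T}\|u_n(t)-u_l(t)\|_{H^\sigma}&\leq C(\sigma,M,T,N)\|\phi_n-\phi_l\|_{L^2}\\
&+C(\sigma,M)\big(\|P_{>N}\phi_n\|_{H^\sigma}+\|P_{>N}\phi_l\|_{H^\sigma}+N^{-1}\big).
\end{split}
\end{equation*}
As $n,l\to\infty$ the right-hand side converges to $C(\sigma,M)(2\|P_{>N}\phi\|_{H^\sigma}+N^{-1})$, and this tends to $0$ as $N\to\infty$. Hence $u_n$ converges in $C([-T,T]:H^\sigma_r)$. Interlacing two approximating sequences shows that the limit depends only on $\phi$. We call it $S^\sigma_T(\phi)$. It equals $S^\infty_T(\phi)$ when $\phi\in H^\infty_r$.

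The map $S^\sigma_T:H^\sigma_r\to C([-T,T]:H^\sigma_r)$ is continuous. Indeed, if $\psi_n\to\phi$ in $H^\sigma_r$, choose $\phi_n\in H^\infty_r$ with
\begin{equation*}
\|\phi_n-\psi_n\|_{H^\sigma}+\|S^\infty_T(\phi_n)-S^\sigma_T(\psi_n)\|_{C([-T,T]:H^\sigma)}\leq 1/n.
\end{equation*}
Then $\phi_n\to\phi$, so $S^\infty_T(\phi_n)$ converges to $S^\sigma_T(\phi)$, and therefore so does $S^\sigma_T(\psi_n)$. By density, $S^\sigma_T$ is the only continuous extension of $S^\infty_T$ to $H^\sigma_r$.

Take $\sigma=0$ and $u=S^0_T(\phi)$. Then $u_n\to u$ in $C([-T,T]:L^2)$, and so $u_n^2\to u^2$ in $C([-T,T]:L^1)$. We may thus pass to the limit in \eqref{mass}, in the initial condition, and in the equation \eqref{BO}, understood in $\mathcal{S}'(\R\times(-T,T))$. This proves part (a).

For $\sigma\geq 0$, convergence in $H^\sigma$ implies convergence in $L^2$, so $S^\sigma_T$ is the restriction of $S^0_T$ to $H^\sigma_r$. The bound \eqref{bound} passes to the limit, and part (b) follows. \qed

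\end{document}
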